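\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\title{Non-standard minimal rational curves\\ through a general point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tangent morphism sends a minimal rational curve through a general point of a projective manifold to its tangent direction. Examples of Hwang--Kim and Casagrande--Druel show that it need not be an immersion. We bound the size of its degeneracy loci. For every proper family of minimal rational curves, for instance a family of lines for any ample line bundle, the locus where the differential has a kernel of dimension at least $c\ge1$ has codimension at least $c+1$. In particular, the tangent morphism is an immersion in codimension one. The same bound holds without properness if the curves are immersed, and in that generality it is optimal for every $c$.
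\end{abstract}

{\footnotesize\noindent\textbf{keywords:} minimal rational curves, VMRT, tangent morphism, cuspidal curves, Bott vanishing.}

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$. A \emph{family of minimal rational curves} is an irreducible component $\cK$ of the normalised space of rational curves on $X$ such that, for general $x\in X$, the space $\cK_x$ of its members marked at $x$ is non-empty and proper. A point of $\cK_x$ is represented by a morphism $f\colon\PP^1\to X$, birational onto its image, with $f(0)=x$. The space $\cK_x$ is smooth of dimension $p=\deg f^*TX-2$, and it carries the \emph{tangent morphism}
\[
 \tau_x\colon \cK_x\to\PP(T_xX),\qquad f\mapsto df(T_0\PP^1).
\]
Its image $\cC_x$ is the \emph{variety of minimal rational tangents}. The map $\tau_x$ is an immersion at $f$ exactly when $f$ is \emph{standard}, that is, when
\[
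 f^*TX\simeq \cO(2)\oplus\cO(1)^{\oplus p}\oplus\cO^{\oplus(n-p-1)}.
\]

Hwang asked whether $\tau_x$ is always an immersion \cite{Hw01}. The answer is negative \cite{HK15,CD15}, which leaves the problem of how large the locus of non-standard curves can be. The first question is whether it can contain a divisor, so that $\cC_x$ has a cuspidal edge. To state our results we put
\[
 c(f)=\dim\ker (d\tau_x)_f,\qquad \cK_x^c=\{f\in\cK_x\mid c(f)\ge c\}.
\]
Thus $\cK_x^1$ is the set of non-standard curves. Codimensions of these loci are taken in $\cK_x$.

\begin{thm}\label{thm_proper}
Let $\cK$ be a proper family of minimal rational curves on a projective manifold $X$, and let $x\in X$ be general. Then for every $c\ge1$, every irreducible component of $\cK^c_x$ has codimension at least $c+1$. In particular, $\tau_x$ is an immersion outside a closed subset of codimension at least two.
\end{thm}

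Proper families are also called unsplit. They include all covering families of degree one with respect to an ample line bundle, which need not have any sections. They also include all families of minimal rational curves on Fano manifolds of pseudoindex greater than $(n+1)/2$. For a proper family with $p=1$ the theorem says that every member through a general point is standard. For $p=2$ there are at most finitely many exceptions through that point.

Properness is used only to exclude cusps. We call $f$ \emph{immersed} if $df$ has no zeros, and \emph{cuspidal} otherwise.

\begin{thm}\label{thm_immersed}
Let $\cK$ be any family of minimal rational curves on a projective manifold $X$. Let $x\in X$ be general and let $c\ge1$.
\begin{enumerate}
\item[(i)] An irreducible component of $\cK_x^c$ that contains no cuspidal curve has codimension at least $c+1$.
\item[(ii)] For every $c$ there are examples in which all members of $\cK_x$ are smooth and $\cK_x^c$ has a component of codimension exactly $c+1$.
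\end{enumerate}
\end{thm}

Both theorems are proved in Section~\ref{sect_loci}. The bound is exactly what is needed to compute the projective dual of $\cC_x$ as if $\cC_x$ were smooth. Write $\psi=\tau_x^*\cO(1)$, and let $J^1\psi$ be its bundle of first jets.

\begin{cor}\label{cor_dual}
Suppose that $n\ge2$, and that $\cK$ is proper or, more generally, that all members of $\cK_x$ are immersed. A hyperplane in $\PP(T_xX)$ belongs to the dual of a component of $\cC_x$ if and only if the corresponding section of $\psi$ has zero first jet at some point of $\cK_x$. The degrees of those duals that are hypersurfaces add up to $\int_{\cK_x}c_p(J^1\psi)$.
\end{cor}

Two questions are not settled here. We do not know whether a non-proper family of minimal rational curves can have cuspidal members through a general point. For such families the question about divisors is therefore only reduced to the question about cusps. We also do not know whether the bound $c+1$ is attained by proper families.

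Section~\ref{sect_context} recalls earlier work and outlines the argument. Section~\ref{sect_parameter} describes the tangent spaces of $\cK_x$, and Section~\ref{sect_distributions} contains a vanishing lemma for line fields. Cuspidal curves are treated in Section~\ref{sect_cusps}. Section~\ref{sect_loci} gives the codimension bound, the examples and the corollary.

\section{Context and history}\label{sect_context}

We work over $\CC$, and $\PP(V)$ denotes the space of lines in $V$. The following notation is fixed throughout.

\begin{setting}\label{sett_main}
$X$ is a projective manifold of dimension $n$, and $H$ is an ample line bundle on it. $\cK$ is a family of minimal rational curves, with universal $\PP^1$-bundle $\pi\colon\cU\to\cK$ and evaluation map $e\colon\cU\to X$. The point $x\in X$ is general and $\cK_x=e^{-1}(x)$. In particular, every member of $\cK_x$ is free, that is, $f^*TX$ is globally generated \cite[II.3.11]{Ko96}.
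\end{setting}

\subsection{Earlier results on the tangent morphism}

The foundations are due to Kebekus and to Hwang and Mok.

\begin{thm}[{\cite[Thms~3.3 and 3.4]{Ke02}, \cite[Thm~1]{HM04}}]\label{thm_tangent}
In Setting~\ref{sett_main}, every $f\in\cK_x$ has $df_0\ne0$. The morphism $\tau_x$ is finite, and it is the normalisation of $\cC_x$.
\end{thm}

In particular, $\psi$ is ample. We also need the following descent theorem of Hwang.

\begin{thm}[{\cite[Thm~1.3]{Hw07}}]\label{thm_descent}
In Setting~\ref{sett_main}, suppose that $X$ is Fano of Picard number one and that some component of $\cC_x$ is not a linear subspace. If $g\colon Y\to X$ is a surjective generically finite morphism from a projective manifold, then $H^0(Y,g^*TX)=g^*H^0(X,TX)$.
\end{thm}

By bend and break, a general member of $\cK_x$ is standard \cite[IV.2.9]{Ko96}. To our knowledge this was the only general bound on the dimension of $\cK^1_x$. In several special situations $\cK_x^1$ is known to be empty:
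\begin{itemize}
\item for lines with respect to a very ample line bundle \cite{Hw01};
\item for lines on contact Fano manifolds \cite{Ke01};
\item for $p=n-1$, where $X\simeq\PP^n$ \cite{CMSB02};
\item on Fano manifolds of pseudoindex $n\ge3$, which are quadrics \cite{DH17}.
\end{itemize}
When $p=n-1$, the ramification locus of $\tau_x$ is a divisor, so excluding divisors already forces $\tau_x$ to be \'etale.

In the other direction, Hwang and Kim found non-standard curves through general points of Veronese double cones \cite{HK15}. Casagrande and Druel found examples with $p=n-2$ in which they occur in codimension two \cite{CD15}. Our examples for Theorem~\ref{thm_immersed}(ii) are instances of their construction. Cuspidal curves also appear in the work of Kebekus and Kov\'acs on the injectivity of $\tau_x$ \cite{KK04}.

\subsection{Sketch of proofs}

The differential $df$ is a section of $f^*TX\otimes\omega_{\PP^1}$, and $f$ is non-standard when this bundle has further sections. The class $c_1(H)$ selects a complement $S_f$ to $\CC\,df$ in the space of sections. Contracting $u\in S_f$ with a vector field $\eta$ on $\PP^1$ that vanishes at $0$ gives an infinitesimal deformation $\eta u$ of the \emph{parametrised} curve. If $f$ is immersed and $u,\eta\neq0$, this deformation is never a reparametrisation.

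Suppose that a component $\cB$ of $\cK_x^c$ has codimension at most $c$. A dimension count then gives a multivalued line field on $\cB$ spanned by such deformations. A line field obtained in a similar way, from the most positive summand of the normal bundle, is used for non-standard contact lines in \cite[\S7.1]{BKK22}. Since our line field consists of deformations of parametrised curves, it comes with a partial connection on $\psi$. Bott's vanishing argument then contradicts the ampleness of $\psi$.

To exclude cusps we use an observation of Kebekus \cite{Ke02}: a line bundle of positive degree singles out a smooth point on a cuspidal cubic. In a proper family, this point and the cusp give two disjoint sections, and hence a $\CC^*$-action. The action descends to $X$ by Theorem~\ref{thm_descent}. The cusp forces an orbit with non-trivial finite stabiliser, and the member of the family lying over that orbit is a multiple cover.

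\section{Parameter spaces for curves through a point}\label{sect_parameter}

Let $t$ be the affine coordinate on $\PP^1$. Let $G$ be the group of automorphisms of $\PP^1$ fixing $0$, and let $G_1$ be its unipotent radical. Their Lie algebras are
\[
 \mathfrak g=\langle t\partial_t,\ t^2\partial_t\rangle,\qquad \mathfrak g_1=\langle t^2\partial_t\rangle .
\]
Let $M_x\subset\Hom(\PP^1,X)$ be the space of parametrised members of $\cK$ with $f(0)=x$. By freeness $M_x$ is smooth, and it is a principal $G$-bundle over $\cK_x$ \cite[II.1.7, II.2.16]{Ko96}. Its tangent space at $f$ is
\[
 \cE_f=\{s\in H^0(f^*TX)\mid s(0)=0\}.
\]
These spaces form a vector bundle $\cE=TM_x/G$ on $\cK_x$, and
\[
 T_f\cK_x=\cE_f/df(\mathfrak g).
\]

The map $\hat\tau\colon f\mapsto df_0(\partial_t)\in T_xX$ identifies $M_x/G_1$ with the complement of the zero section in $\psi^{-1}$. The tangent bundle of this $\CC^*$-bundle, divided by $\CC^*$, is the Atiyah extension
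\begin{equation}\label{equ_atiyah}
 0\to\cO\to\cA\to T\cK_x\to0,\qquad \cA_f=\cE_f/df(\mathfrak g_1).
\end{equation}
Its class in $H^1(\cK_x,\Omega^1)$ is a non-zero constant multiple of $c_1(\psi)$. We will use the resulting factorisation
\begin{equation}\label{equ_factor}
 \cE\to\cA\to T\cK_x .
\end{equation}

\begin{lemma}\label{lem_corank}
For $f\in\cK_x$ we have $c(f)=h^0(f^*TX\otimes\omega_{\PP^1})-1$. Moreover, $c(f)=0$ if and only if $f$ is standard, and a cuspidal curve is never standard.
\end{lemma}

\begin{proof}
The differential of $\hat\tau$ sends $s\in\cE_f$ to its derivative $s'(0)\in T_xX$. It sends $df(t\partial_t)$ to $\hat\tau(f)\ne0$. Hence $\ker d\tau_x$ is isomorphic to the kernel of $d\hat\tau$ on $\cA_f$. This kernel is the space of sections vanishing twice at $0$, modulo $df(t^2\partial_t)$, which gives the formula.

Since $f$ is free, $h^0(f^*TX(-2))=1$ holds exactly for the standard splitting type. If $df$ has a zero, then $f^*TX$ contains $\cO(3)$ as a subsheaf, so $c(f)\ge1$.
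\end{proof}

\section{Distributions on singular subvarieties}\label{sect_distributions}

The components of $\cK_x^c$ may be singular, and our line fields on them may be multivalued. We therefore need Bott's vanishing argument \cite{BB70} in the following form.

\begin{lemma}\label{lem_bott}
Let $\nu\colon Y\to\cK_x$ be a morphism from a connected projective manifold of dimension $b$. Let $\cL\subset\nu^*T\cK_x$ be a line subbundle such that
\begin{enumerate}
\item[(a)] $\cL_y\subset d\nu(T_yY)$ for general $y\in Y$, and
\item[(b)] the inclusion of $\cL$ lifts to a homomorphism $\cL\to\nu^*\cA$.
\end{enumerate}
Then $b\ge1$ and $\int_Yc_1(\nu^*\psi)^b=0$.
\end{lemma}

\begin{proof}
Condition (a) gives $b\ge1$. As $\cL$ is a subbundle, there is an exact sequence of vector bundles
\[
 0\to N\to\nu^*\Omega^1_{\cK_x}\to\cL^*\to0 .
\]
Let $\alpha\in H^1(Y,\nu^*\Omega^1_{\cK_x})$ be the class of the pullback of \eqref{equ_atiyah}. By (b) its image in $H^1(Y,\cL^*)$ vanishes, so it comes from some $\beta\in H^1(Y,N)$.

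Up to a non-zero constant, $c_1(\nu^*\psi)$ is the image of $\beta$ under the natural map $N\to\Omega^1_Y$. Its $b$-th power is then the image of $\beta^b\in H^b(Y,\bigwedge^bN)$ under $\bigwedge^bN\to\Omega^b_Y$. By (a), at a general point all forms in the image of $N$ annihilate a common non-zero tangent vector. So the map $\bigwedge^bN\to\Omega_Y^b$ vanishes generically, and therefore everywhere.
\end{proof}

\section{Cuspidal curves}\label{sect_cusps}

This section is devoted to the following statement.

\begin{prop}\label{prop_no_cusps}
In Setting~\ref{sett_main}, suppose that $\cK$ is proper. Then every member of $\cK_x$ is immersed.
\end{prop}

Let $R\subset\cU$ be the closed set where $de$ vanishes on the tangent spaces to the fibres of $\pi$. The cuspidal members form the set $\pi(R)$. If $\cK$ is proper, their union is closed in $X$, so we have to show that it is not all of $X$.

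\subsection{A torus action}

\begin{lemma}\label{lem_second_section}
Let $Y\to V$ be a $\PP^1$-bundle over a complex manifold, with a section $\sigma$. Let $g\colon Y\to X$ be a holomorphic map that is non-constant on the fibres. Suppose that its derivative along the fibres vanishes on $\sigma$. Then $Y\to V$ has a holomorphic section $\sigma'$ disjoint from $\sigma$.
\end{lemma}

\begin{proof}
Let $m>0$ be the degree of $g^*H$ on the fibres. Fix $v\in V$ and a local frame $h$ of $H$ near $g(\sigma(v))$. For a point $q\ne\sigma(v)$ of the fibre $Y_v$, let $s_q$ be a section of $g^*H|_{Y_v}$ with divisor $mq$. Consider the condition
\begin{equation}\label{equ_barycentre}
 d\,(s_q/g^*h)=0\quad\text{on } T_{\sigma(v)}Y_v .
\end{equation}
It does not depend on the scale of $s_q$. Nor does it depend on $h$, because functions pulled back from $X$ have zero derivative along $Y_v$ at $\sigma(v)$.

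Locally on $V$, choose a fibre coordinate $t$ with $\sigma=\{t=0\}$, and a section $s_\infty$ of $g^*H$ with divisor $m\{t=\infty\}$. We may take $s_q=(1-at)^ms_\infty$, where $a=1/t(q)\in\CC$. Then \eqref{equ_barycentre} reads
\[
 ma=\partial_t\log(s_\infty/g^*h)\big|_{t=0}.
\]
So there is exactly one solution $q=\sigma'(v)$, and it depends holomorphically on $v$.
\end{proof}

\begin{lemma}\label{lem_picard_one}
Proposition~\ref{prop_no_cusps} holds if $X$ is Fano of Picard number one.
\end{lemma}

\begin{proof}
Suppose that cuspidal members cover $X$. If all components of $\cC_x$ were linear, then by Theorem~\ref{thm_tangent} the map $\tau_x$ would embed each component of $\cK_x$. This contradicts Lemma~\ref{lem_corank}, so Theorem~\ref{thm_descent} applies to $X$.

Choose an irreducible closed subset $R'\subset R$ of the smallest dimension such that $R'\times_\cK\cU\to X$ is surjective. The fibres of this map are finite over $R'$. If $\dim R'>n-1$, then all these fibres have positive dimension, so their images meet any ample divisor of $R'$. A component of that divisor would contradict the choice of $R'$. Thus $\dim R'=n-1$.

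Let $V\to R'$ be a projective resolution and put $Y=V\times_\cK\cU$. The evaluation map $g\colon Y\to X$ is surjective and generically finite. It maps every fibre of $Y\to V$ birationally onto its image. The map $V\to R\subset\cU$ defines a section $\sigma$ as in Lemma~\ref{lem_second_section}, and that lemma gives a second section $\sigma'$.

Let $\CC^*$ act on $Y$ by rescaling a fibre coordinate $t$ that has its zero on $\sigma$ and its pole on $\sigma'$. By Theorem~\ref{thm_descent} we have $dg(t\partial_t)=g^*\xi$ for a vector field $\xi$ on $X$. Thus $g$ intertwines the flows of $t\partial_t$ and $\xi$. Since $g$ is surjective, $\exp(2\pi i\xi)$ is the identity. So $\xi$ generates a $\CC^*$-action on $X$ for which $g$ is equivariant.

Fix $v\in V$. Near the fixed point $g(\sigma(v))$, choose holomorphic coordinates $z_1,\dots,z_n$ centred at this point in which the unit circle acts diagonally, with integer weights $w_1,\dots,w_n$. By equivariance, on the fibre $Y_v$ we have $z_j\circ g=a_jt^{w_j}$ for some constants $a_j$. This map is non-constant, and it vanishes together with its derivative at $t=0$. Hence $w_j\ge2$ for some $j$.

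Take a point $z\neq0$ close to the origin on the $j$-th coordinate axis. It is not fixed by $\CC^*$, but it is fixed by $\zeta=\exp(2\pi i/w_j)\ne1$. Write $z=g(y)$. The point $y$ lies on neither section, since both sections map to fixed points. For all $s\in\CC^*$ we have
\[
 g(s\zeta\cdot y)=s\zeta\cdot z=s\cdot z=g(s\cdot y).
\]
So $g$ is not birational on the fibre through $y$, which is a contradiction.
\end{proof}

\subsection{Reduction to Picard number one}

\begin{proof}[Proof of Proposition~\ref{prop_no_cusps}]
We use induction on $n$; the case $n=1$ is clear. Suppose that cuspidal members of $\cK$ cover $X$.

Since $\cK$ is proper, a dense open subset of $X$ admits a proper morphism whose fibres are the equivalence classes for connection by chains of members of $\cK$ \cite[IV.4.16]{Ko96}. Let $X'$ be a general fibre. It is a connected projective manifold, and it contains every member of $\cK$ that meets it.

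If $X'=X$, then every curve in $X$ is numerically proportional to the members of $\cK$ \cite[IV.3.13.3]{Ko96}. Then $X$ is Fano of Picard number one, and this case is excluded by Lemma~\ref{lem_picard_one}.

Otherwise $\dim X'<n$. Some irreducible family of cuspidal members of $\cK$ lies in $X'$ and covers it. Let $\cK'$ be a component of the space of rational curves on $X'$ containing this family. As $X'$ contains general points of $X$, one of these curves is free in $X$. It therefore lies on a unique component of $\Hom(\PP^1,X)$, and so all members of $\cK'$ belong to $\cK$.

Since $\cK$ is proper, every limit cycle of members of $\cK'$ is a reduced irreducible rational curve. Hence $\cK'$ is proper. It is a family of minimal rational curves on $X'$ whose cuspidal members cover $X'$, contrary to the induction hypothesis.
\end{proof}

\section{Loci of non-standard curves}\label{sect_loci}

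We return to Setting~\ref{sett_main}, without assuming that $\cK$ is proper.

\subsection{A complement to the differential}

The class $c_1(H)\in H^1(X,\Omega_X^1)$ pulls back to an element of $H^1(\PP^1,f^*\Omega_X^1)$. Cup product with it defines a linear form
\[
 \lambda_f\colon H^0(f^*TX\otimes\omega_{\PP^1})\to H^1(\omega_{\PP^1})=\CC .
\]
With the usual normalisation of the trace, $\lambda_f(df)=\deg f^*H\ne0$. Put $S_f=\ker\lambda_f$. By Lemma~\ref{lem_corank},
\begin{equation}\label{equ_dim_S}
 \dim S_f=c(f).
\end{equation}
For $u\in S_f$ and $\eta\in\mathfrak g$, the contraction $\eta u$ is a section of $f^*TX$ vanishing at $0$. So it is an element of $\cE_f$.

\begin{lemma}\label{lem_nonzero}
If $f$ is immersed, and $u\in S_f$ and $\eta\in\mathfrak g$ are both non-zero, then the image of $\eta u$ in $T_f\cK_x$ is non-zero.
\end{lemma}

\begin{proof}
Otherwise $\eta u=df(\eta')$ for some $\eta'\in\mathfrak g$. Then $u=r\,df$, where $r=\eta'/\eta$ is a rational function on $\PP^1$. As $df$ has no zeros, $r$ has no poles, so it is constant. Now $0=\lambda_f(u)=r\lambda_f(df)$ gives $r=0$, and hence $u=0$.
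\end{proof}

The dimension of $S_f$ jumps with $f$. The next lemma allows us to pass to limits in spite of this.

\begin{lemma}\label{lem_Z}
The triples $(f,[u],[\eta])$ with $[u]\in\PP(S_f)$ and $[\eta]\in\PP(\mathfrak g)$, taken modulo $G$, form a reduced projective scheme $\cZ$ with a morphism $\rho\colon\cZ\to\cK_x$. There are a line bundle $\cL_\cZ$ on $\cZ$ and a homomorphism $\cL_\cZ\to\rho^*\cE$ whose image at $(f,[u],[\eta])$ is spanned by $\eta u$.
\end{lemma}

\begin{proof}
Write again $\pi$ and $e$ for the universal $\PP^1$-bundle over $\cK_x$ and its evaluation map. Let $\sigma_0$ be the marked section. By freeness and base change,
\[
 \mathcal F=\pi_*\bigl(e^*TX\otimes\omega_\pi(\sigma_0)\bigr),\qquad
 \mathcal G=\pi_*T_\pi(-\sigma_0),\qquad \pi_*e^*TX
\]
are vector bundles whose fibres are the corresponding spaces of sections. The bundle $\cE$ is a subbundle of the last one.

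Inside the total space of $\mathcal F$, the sections without a pole on $\sigma_0$ form a closed subset. We give it the reduced structure. The function $(f,u)\mapsto\lambda_f(u)$ is regular on it, because cup product and the trace isomorphism $R^1\pi_*\omega_\pi\simeq\cO$ commute with base change.

Thus $\cZ$ is closed in $\PP(\mathcal F)\times_{\cK_x}\PP(\mathcal G)$. Let $\cL_\cZ$ be the tensor product of the two tautological line subbundles. Contraction $\mathcal F\otimes\mathcal G\to\pi_*e^*TX$ maps it into $\rho^*\cE$.
\end{proof}

\subsection{The codimension bound}

\begin{proof}[Proof of Theorem~\ref{thm_immersed}(i)]
Let $\cB$ be an irreducible component of $\cK_x^c$ all of whose members are immersed. Suppose that $k=\codim\cB\le c$. At a smooth point $f$ of $\cB$, consider the bilinear map
\[
 S_f\times\mathfrak g\to T_f\cK_x/T_f\cB\simeq\CC^k,\qquad (u,\eta)\mapsto\eta u .
\]
Its components are $k$ sections of the ample bundle $\cO(1,1)$ on $\PP(S_f)\times\PP(\mathfrak g)$. By \eqref{equ_dim_S} this product is non-empty and has dimension $c(f)\ge c\ge k$. So the sections have a common zero.

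Let $\cZ^\circ\subset\cZ$ be the locally closed set of triples for which $f$ is a smooth point of $\cB$ and the image of $\eta u$ lies in $T_f\cB$. We have just shown that $\cZ^\circ$ dominates $\cB$. Choose an irreducible subvariety of $\cZ^\circ$ that is dominant and generically finite over $\cB$. Take its closure in $\cZ$, and let $Y$ be a projective resolution of this closure.

We obtain a morphism $\nu\colon Y\to\cK_x$, generically finite onto $\cB$. Let $\cL$ be the pullback of $\cL_\cZ$ to $Y$. By Lemma~\ref{lem_Z} and \eqref{equ_factor} there are homomorphisms
\[
 \cL\to\nu^*\cE\to\nu^*\cA\to\nu^*T\cK_x .
\]
Every point of $Y$ lies over an immersed curve, so the composition vanishes nowhere by Lemma~\ref{lem_nonzero}. Thus $\cL$ is a line subbundle of $\nu^*T\cK_x$. It satisfies condition (a) of Lemma~\ref{lem_bott} by the definition of $\cZ^\circ$ and generic smoothness. It satisfies condition (b) by construction.

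Hence $\dim\cB\ge1$ and the top self-intersection of $\psi$ on $\cB$ is zero. This is impossible, because $\psi$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_proper}]
By Proposition~\ref{prop_no_cusps}, no member of $\cK_x$ is cuspidal. So Theorem~\ref{thm_immersed}(i) applies to every component of $\cK_x^c$.
\end{proof}

\subsection{Optimality}

The manifolds below are among those considered in \cite{CD15}, up to the choice of compactification.

\begin{example}[proof of Theorem~\ref{thm_immersed}(ii)]
Put $a=c+1$ and let $n\ge a+2$. Let $F$ be a form of degree $2a$ defining a smooth hypersurface in $\PP^{n-1}$. In the total space of $\cO_{\PP^{n-1}}(a)^{\oplus2}$, with fibre coordinates $y$ and $z$, consider the smooth $n$-fold
\[
 X^\circ=\{yz=F\}.
\]
Let $X$ be any smooth projective compactification of $X^\circ$. By a \emph{lift} we mean a curve in $X^\circ$ that projects isomorphically onto a line $\ell\subset\PP^{n-1}$. Lifts correspond to factorisations $F|_\ell=yz$, and they form an open subset of the space of rational curves on $X$.

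Let $x$ be a general point, represented by $(x_0,y_0,z_0)$ with $x_0\in\CC^n$ and $y_0z_0=F(x_0)=1$. A lift through $x$ is determined by a line $\ell$ through $[x_0]$ and the divisor of $y$, which can be any subdivisor of degree $a$ of the divisor of $F|_\ell$. These data form a projective scheme, finite over $\PP^{n-2}$.

Let $\cK$ be one of the finitely many covering components that contain lifts. For general $x$, the lifts are dense in $\cK_x$ and form a compact subset of it. So $\cK$ is a family of minimal rational curves with $p\le n-2$, and all members of $\cK_x$ are lifts. In particular they are smooth.

For $v$ in a hyperplane complementary to $x_0$, write
\[
 F(x_0+tv)=1+F_1(v)t+\dots+F_{2a}(v)t^{2a}.
\]
This polynomial equals $q(t)^2$, with $q(0)=1$ and $\deg q\le a$, exactly when the coefficients of $t^{a+1},\dots,t^{2a}$ in its formal square root vanish. These are $a$ homogeneous equations in $v$. They define a non-empty subset of $\PP^{n-2}$ of dimension at least $n-2-a$.

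Over such a line, take the lift $f$ given by $y=y_0q$ and $z=z_0q$, regarding $q$ as a section of $\cO_\ell(a)$. The vector field $y\partial_y-z\partial_z$ is tangent to $X^\circ$, and along $f$ it is divisible by $q$. It therefore gives a subsheaf $\cO(a)\subset f^*TX$ that projects to zero in $T\PP^{n-1}$. Together with $df$ this yields $h^0(f^*TX(-2))\ge a$, so $c(f)\ge a-1=c$.

Thus for one of the families $\cK$, the locus $\cK_x^c$ has a component of dimension at least $n-2-a\ge p-(c+1)$. By Theorem~\ref{thm_immersed}(i), its codimension is exactly $c+1$. \qed
\end{example}

\subsection{The dual variety}

\begin{proof}[Proof of Corollary~\ref{cor_dual}]
By Proposition~\ref{prop_no_cusps}, in both cases all members of $\cK_x$ are immersed. Let $I\subset\cK_x\times\PP(T_x^*X)$ be the scheme of pairs $(f,[h])$ such that the section $\tau_x^*h$ of $\psi$ has zero first jet at $f$. It is the zero scheme of a section of $J^1\psi\boxtimes\cO(1)$, a bundle of rank $p+1$. So every component of $I$ has dimension at least $n-2$.

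Over a point with $c(f)=c$, the fibre of $I$ is a projective space of dimension $n-p-2+c$. For $c\ge1$, Theorem~\ref{thm_immersed}(i) shows that the part of $I$ over such points has dimension at most
\[
 (p-c-1)+(n-p-2+c)=n-3 .
\]
Hence the part of $I$ over the standard curves is dense in $I$. That part is a projective bundle of total dimension $n-2$, or is empty if $p=n-1$.

By Theorem~\ref{thm_tangent}, the components of $I$ are therefore birational to the conormal varieties of the components of $\cC_x$. So the image of $I$ in $\PP(T_x^*X)$ is the union of their duals, which is the first assertion.

The scheme $I$ is generically reduced and has the expected dimension. Writing $\theta$ for the hyperplane class of $\PP(T_x^*X)$, we obtain
\[
 \int_I\theta^{n-2}=\int_{\cK_x\times\PP(T_x^*X)} c_{p+1}\bigl(J^1\psi\boxtimes\cO(1)\bigr)\,\theta^{n-2}=\int_{\cK_x}c_p(J^1\psi).
\]
By biduality, a conormal variety maps birationally onto the dual when the dual is a hypersurface. It then contributes the degree of the dual to the left-hand side. All other components contribute zero.
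\end{proof}

\end{document}
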